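\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand\p{\mathbb P}
\newcommand\Lex{\operatorname{Lex}}
\newcommand\cU{\mathcal U}
\newcommand\cR{\mathcal R}
\newcommand\cI{\mathcal I}
\newcommand\cO{\mathcal O}
\newcommand\eps{\varepsilon}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp Bounds for the Gotzmann Coefficients of Projective Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahn, Geramita and Shin proved that no Gotzmann coefficient of a non-degenerate reduced equidimensional subscheme of $\p^n$ of codimension at least two is zero. We find the exact minimum of each coefficient, for every $n$, every dimension and every degree, in any characteristic. We do the same for integral schemes, and for unmixed schemes that need not be reduced. In each class one scheme minimizes all the coefficients at once.

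We also prove, in characteristic zero, that if the $h$-vector of a set of points with the Uniform Position Property has maximal growth in degree $m$, then the forms of degree at most $m$ through the points generate a prime ideal. This gives sharp restrictions on such $h$-vectors.
\end{abstract}
\maketitle

\section{Introduction}

By the work of Macaulay \cite{M} and Gotzmann \cite{Go}, the Hilbert polynomial of an $r$-dimensional closed subscheme $X\subset\p^n$ is, in a canonical way, a sum of binomials. The number $C_\ell(X)$ of binomials of degree $\ell$ is the $\ell^{th}$ \emph{Gotzmann coefficient} of $X$. The top coefficient $C_r(X)$ is the degree $d$ of $X$. For arbitrary schemes the other coefficients can be any non-negative integers.

Geometric hypotheses restrict them. Motivated by Stanley's question of which polynomials are Hilbert polynomials of integral schemes, Ahn, Geramita and Shin \cite[Theorem 4.7]{AGS} proved that if $X$ is reduced and equidimensional, and is not a hypersurface in a linear subspace, then $C_\ell(X)\ge1$ for $0\le\ell\le r$.

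More is known for curves, where $C_0(X)=\binom{d-1}2-p_a(X)$. The minimum of $C_0$ is given by Castelnuovo's bound for integral curves. For locally Cohen--Macaulay curves it is given by the genus bounds of Hartshorne \cite{Ha} in $\p^3$ and Nagel \cite[Proposition 2.1]{N1} in $\p^n$. These results bound $C_{r-1}$ in any dimension. For the remaining coefficients we know of no earlier improvement of \cite{AGS}.

Our main result, Theorem \ref{main}, gives the exact minimum of every coefficient on each of three classes of non-degenerate schemes with fixed $n$, $r$ and $d$: the unmixed, the reduced equidimensional, and the integral ones. The minima are computed by an explicit recursion, and we characterize equality. For instance, an unmixed scheme of degree $d\ge3$ that is not a hypersurface in a linear subspace satisfies the sharp inequalities
\[
C_{r-1}\ge d-2,\qquad C_{r-2}\ge(d-1)(d-2),\qquad C_{r-3}\ge\tfrac12d(d-1)^2(d-2),
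\]
and the bounds continue to grow doubly exponentially (Corollary \ref{explicit}). For reduced schemes we also give upper bounds, which are sharp when $n\ge2r+1$ (Proposition \ref{upper}). So we find extreme values of the coefficients. We do not decide which intermediate values occur, and Stanley's question in that full form is not settled here.

The second subject of \cite{AGS} is a set of points with the Uniform Position Property (UPP) whose $h$-vector has maximal growth in degree $m$. Bigatti, Geramita and Migliore \cite[\S4]{BGM} showed that the scheme $X$ defined by the forms of degree $\le m$ through the points is integral when it is a curve or a hypersurface. In the other cases \cite[Theorems 5.3 and 5.5]{AGS} show that its Gotzmann coefficients are non-zero. We prove that $X$ is always integral (Theorem \ref{UPP}), so the sharp bounds for integral schemes apply to it.

Section 2 fixes notation and recalls the results we use. Section 3 compares the Gotzmann coefficients of two schemes by means of their linear sections. Section 4 constructs the extremal schemes and proves the main theorem. Section 5 treats points with UPP.

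\section{Preliminaries}

The field $k$ is algebraically closed, of any characteristic until Section 5. For a closed subscheme $X\subset\p^n$ we write $S_X=R/I_X$, $H_X$ and $P_X$ for its coordinate ring, Hilbert function and Hilbert polynomial. Numerical functions vanish in negative degrees. We put $\Delta f(t)=f(t)-f(t-1)$ and $x_+=\max\{x,0\}$. We call $X$ \emph{unmixed} if it is equidimensional and has no embedded components. Equivalently, $S_X$ is torsion-free over a Noether normalization.

There are unique integers $r=a_0\ge a_1\ge\dots\ge a_{G-1}\ge0$ such that
\begin{equation}\label{gotz}
P_X(t)=\sum_{j=0}^{G-1}\binom{t-j+a_j}{a_j}.
\end{equation}
They form the \emph{Gotzmann difference set}, $G=G(X)$ is the \emph{Gotzmann number}, and $C_\ell(X)=\#\{j\mid a_j=\ell\}$. Put $G_\ell=C_\ell+\dots+C_r$ and $G_{r+1}=0$. Then $a_j=\ell$ exactly when $G_{\ell+1}\le j<G_\ell$.

If $c=\binom{k_t}t+\dots+\binom{k_s}s$ with $k_t>\dots>k_s\ge s\ge1$ is the $t$-binomial expansion of $c$, then $c^{\langle t\rangle}=\binom{k_t+1}{t+1}+\dots+\binom{k_s+1}{s+1}$.

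\begin{Thm}[\cite{M,Go,Gr}]\label{MG}
Let $H$ be the Hilbert function of $R/I$, and let $t\ge1$.
\begin{enumerate}
\item[(a)] $H(t+1)\le H(t)^{\langle t\rangle}$. If equality holds and $I$ is generated in degrees $\le t$, then equality holds in all later degrees.
\item[(b)] $I_X$ is $G(X)$-regular. In particular it is generated in degrees $\le G(X)$, and $H_X(t)=P_X(t)$ for $t\ge G(X)-1$.
\end{enumerate}
\end{Thm}

A \emph{chain} on $X$ is a sequence $X=X_r\supset\dots\supset X_0$ in which $X_{i-1}$ is cut out on $X_i$ by a linear form $\lambda_i$ that is a non-zero divisor on $S_{X_i}$. Unless stated otherwise the $\lambda_i$ are general. Then, by Bertini's theorems \cite[\S3.4]{FOV}, $X_i$ is unmixed or reduced if $X$ is, and for $i\ge1$ it is integral if $X$ is. Since $P_{X_{i-1}}=\Delta P_{X_i}$, we may set
\[
c_i=C_0(X_i)=C_{r-i}(X),\qquad g_i=G(X_i)=c_0+\dots+c_i .
\]
Thus $c_0=g_0=d$. We also set
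\[
e_i=H_{X_i}(1)-i-1,\qquad T_i=\Delta H_{X_i}-H_{X_{i-1}} .
\]
The number $e_i$ is the codimension of $X_i$ in its linear span. The function $T_i$ is the Hilbert function of $I_{X_{i-1}}/(I_{X_i}+(\lambda_i))$. So $T_i\ge0$, $T_i(0)=0$ and $T_i(1)=e_i-e_{i-1}$. By Theorem \ref{MG}(b),
\begin{equation}\label{Tvanish}
T_i(s)=0\text{ for some }s\ge g_{i-1}\quad\Longrightarrow\quad T_i(t)=0\text{ for all }t\ge s .
\end{equation}
The function $H_{X_0}$ increases strictly until it reaches $d$, so
\begin{equation}\label{points}
H_{X_0}(t)\ge\min\{d,t+e_0\}\qquad(t\ge1).
\end{equation}
For integral schemes there is Castelnuovo's stronger estimate (\cite[III.2]{ACGH}; for positive characteristic see \cite{Ba} and \cite[\S2]{BM}).

\begin{Thm}\label{Cast}
If $X$ is integral and non-degenerate of codimension $e$, and $r\ge1$, then $e_i=e$ for all $i$ and $H_{X_0}(t)\ge\min\{d,te+1\}$.
\end{Thm}

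Finally, let $B=k[x_0,\dots,x_r]$ with $r\ge1$. Let $\Lex_r(u)\subset B_b$ be spanned by the first $u$ monomials of degree $b$ in lexicographic order, where $b$ is large. Increasing $b$ only multiplies this space by a power of $x_0$. Let $\partial_ru$ be the number of these monomials not divisible by $x_r$. Setting $x_r=0$ maps $\Lex_r(u)$ onto $\Lex_{r-1}(\partial_ru)$. Clearly $\partial_ru\le\partial_r(u+1)\le\partial_ru+1$, and $\partial_ru\ge2$ if $u,r\ge2$.

We use the theorems of Macaulay and Green in the following form, where $W|_\lambda$ denotes reduction modulo $\lambda$.

\begin{Thm}[\cite{M,Gr}, {\cite[\S5.5]{KR}}]\label{Green}
Let $W\subset B_b$ have dimension $u$, and let $\lambda\in B_1$ be general. Then $\dim B_1W\ge\dim B_1\Lex_r(u)$ and $\dim W|_\lambda\ge\dim\Lex_r(u)|_\lambda=\partial_ru$.
\end{Thm}

\section{Comparing Gotzmann Coefficients by Linear Sections}

In this section $r\ge1$ and $d\ge2$. Let $L_i(t)$ be the sum of the terms with $j\le t$ in the expression \eqref{gotz} for $X_i$. Thus $L_0(t)=\min\{d,t+1\}$, and for $t<d$ the value $L_i(t)$ depends only on $i$ and $t$. Pascal's identity gives
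\begin{equation}\label{Lsum}
L_i(t)=\sum_{s\le t}L_{i-1}(s)+\min\{c_i,(t+1-g_{i-1})_+\}.
\end{equation}
Define $D_i=H_{X_i}-L_i$ and, for $i\ge1$,
\[
\sigma_i(t)=H_{X_i}(t)-\sum_{s\le t}L_{i-1}(s)=\sum_{s\le t}(D_{i-1}+T_i)(s).
\]
By \eqref{Lsum},
\begin{equation}\label{Dsigma}
D_i(t)=\sigma_i(t)-\min\{c_i,(t+1-g_{i-1})_+\}.
\end{equation}

\begin{Lem}\label{basic}
\begin{enumerate}
\item[(a)] $D_i\ge0$, and $D_i(t)=0$ for $t\ge g_i-1$.
\item[(b)] For $i\ge1$, $\sigma_i$ is non-decreasing, $\sigma_i(1)=e_i-1$, and $\sigma_i(t)=c_i$ for $t\gg0$.
\item[(c)] If $i\ge1$ and $e_i\ge2$, then $D_i(t)>0$ for $1\le t\le g_i-2$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The vanishing follows from Theorem \ref{MG}(b), and $D_i(0)=0$. For $1\le t<g_i$, the $t$-binomial expansion of $L_i(t)-1$ is $\sum_{j<t}\binom{t-j+a_j}{t-j}$. Hence $(L_i(t)-1)^{\langle t\rangle}<L_i(t+1)$. By Theorem \ref{MG}(a), $D_i(t)<0$ would imply $D_i(t+1)<0$, and eventually $D_i(g_i)<0$. This is impossible.

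(b) This follows from (a), from \eqref{Dsigma}, and from $L_{i-1}(1)=i+1$.

(c) If $t<g_{i-1}$, then $D_i(t)=\sigma_i(t)\ge\sigma_i(1)>0$. Let $g_{i-1}\le t\le g_i-2$. If $T_i(s)>0$ for all $s$ with $g_{i-1}\le s\le t$, then $\sigma_i(t)\ge\sigma_i(1)+t+1-g_{i-1}$, and so $D_i(t)>0$. Otherwise \eqref{Tvanish} and (a) give $\sigma_i(t)=c_i$, and so $D_i(t)=g_i-1-t>0$.
\end{proof}

\begin{Def}
A \emph{model} is a scheme $X^*$ with a chain, not necessarily general, such that $T_i(t)=0$ for all $i$ and all $t\ne1$. Its invariants carry a star. Its \emph{type} is $(\phi;\eps_0,\dots,\eps_r)$, where $\phi=H_{X_0^*}$ and $\eps_i=e_i^*$.
\end{Def}

Given a type, put $\gamma_0=d$ and $\delta_0(t)=\phi(t)-\min\{d,t+1\}$. For $i\ge1$ and $t\ge1$ define
\begin{equation}\label{rec}
\begin{aligned}
\gamma_i&=\eps_i-1+\sum_{s\ge2}\delta_{i-1}(s),\\
\delta_i(t)&=\min\Big\{\eps_i-1+\sum_{s=2}^t\delta_{i-1}(s),\ (\gamma_0+\dots+\gamma_i-1-t)_+\Big\}.
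\end{aligned}
\end{equation}

\begin{Lem}\label{modelrec}
For a model, $c_i^*=\gamma_i$ and $D_i^*(t)=\delta_i(t)$ for $t\ge1$. If $i\ge1$, then $\gamma_{i+1}\ge\binom{\gamma_i+1}2$.
\end{Lem}

\begin{proof}
We have $\sigma_i^*(t)=\eps_i-1+\sum_{s=2}^tD^*_{i-1}(s)$, and this equals $c_i^*$ for $t\ge g^*_{i-1}-1$. By \eqref{Dsigma}, $D_i^*(t)$ equals $\sigma_i^*(t)$ for $t\le g^*_{i-1}-1$ and equals $(g_i^*-1-t)_+$ for $t\ge g^*_{i-1}-1$. This is \eqref{rec}. In particular $\delta_i$ takes the values $\gamma_i,\gamma_i-1,\dots,1$. Since $\delta_i(1)=\eps_i-1\le\eps_{i+1}-1$, we get $\gamma_{i+1}\ge\sum_{t\ge1}\delta_i(t)\ge\binom{\gamma_i+1}2$.
\end{proof}

The next theorem is our main tool. Hypothesis (B) is needed only for non-reduced schemes in positive characteristic.

\begin{Thm}\label{compare}
Let $X^*$ be a model with $e_1^*\ge2$, and let $X$ have the same dimension and degree. Assume one of the following.
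\begin{enumerate}
\item[(A)] $H_{X_0}\ge H_{X_0^*}$, and $e_i\ge e_i^*$ for $1\le i\le r$.
\item[(B)] $d\ge3$, $e_1\ge2$, $c_1>c_1^*$, and $\sigma_1(t)\ge\sigma_1^*(t)$ for $t\ge2$. Moreover, for each $i\ge2$, either $e_i\ge e_i^*$ or $H_{X_i}(2)\ge H_{X_i^*}(2)$.
\end{enumerate}
Then $c_i\ge c_i^*$ for all $i$. For $i\ge1$, equality holds if and only if $H_{X_i}=H_{X_i^*}$.
\end{Thm}

\begin{proof}
We prove by induction on $i\ge1$ that
\begin{equation}\label{claim}
\sigma_i(t)\ge\sigma_i^*(t)\quad\text{and}\quad D_i(t)\ge D_i^*(t)\qquad(t\ge2).
\end{equation}
The first inequality gives $c_i\ge c_i^*$, so during the induction we have $g_{i-1}\ge g^*_{i-1}$.

In case (B) with $i=1$, the first inequality is assumed. In all other cases there is $\tau\in\{1,2\}$ with $\tau<d$ and $H_{X_i}(\tau)\ge H_{X_i^*}(\tau)$, that is, $\sigma_i(\tau)\ge\sigma_i^*(\tau)$. In case (A) we take $\tau=1$. Since $X^*$ is a model, for $t\ge\tau$ we have
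\begin{equation}\label{diff}
(\sigma_i-\sigma_i^*)(t)=(\sigma_i-\sigma_i^*)(\tau)+\sum_{s=\tau+1}^t(D_{i-1}-D^*_{i-1}+T_i)(s).
\end{equation}
Every term on the right is non-negative, by induction, or by (A) if $i=1$. This proves the first inequality. For $2\le t<g_i^*$, equation \eqref{Dsigma} now gives
\[
D_i(t)\ge\sigma_i(t)-(t+1-g_{i-1})_+\ge\sigma_i^*(t)-(t+1-g^*_{i-1})_+=D_i^*(t).
\]
For $t\ge g_i^*$ we have $D_i^*(t)=0$. This proves \eqref{claim}.

Suppose next that $i\ge2$ and $c_{i-1}>c^*_{i-1}$, and put $s=g^*_{i-1}-1$. Since $c_1^*\ge e_1^*-1\ge1$, we have $\tau<d\le s\le g_{i-1}-2$. Since $e_{i-1}\ge e_1\ge2$, Lemma \ref{basic} gives $D_{i-1}(s)>0=D^*_{i-1}(s)$. Hence $c_i>c_i^*$ by \eqref{diff}.

Therefore $c_i=c_i^*$ forces $c_j=c_j^*$ for all $j\le i$. We are then in case (A), and $L_{i-1}=L^*_{i-1}$. All terms of \eqref{diff} vanish, so $\sigma_i=\sigma_i^*$ and $H_{X_i}=H_{X_i^*}$. The converse is clear.
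\end{proof}

Upper bounds come from the same formula \eqref{Lsum}, with global sections in place of forms.

\begin{Prop}\label{upper}
Let $X$ be reduced and equidimensional, and let $X^\dagger$ be a disjoint union of $d$ linear spaces of dimension $r$. Then $C_\ell(X)\le C_\ell(X^\dagger)$ for all $\ell$. If $X$ is integral, the same holds with $X^\dagger$ a rational normal scroll of degree $d$ and dimension $r$.
\end{Prop}

\begin{proof}
For $t\ge0$ put $\tilde H_i(t)=h^0(\cO_{X_i}(t))$, except that $\tilde H_0(0)=1$ in the integral case. Let $E_i=\tilde H_i-L_i$. For $i\ge1$ we have $h^0(\cO_{X_i}(-1))=0$, so $\Delta\tilde H_i\le\tilde H_{i-1}$. By \eqref{Lsum},
\[
E_i(t)\le\sum_{s\le t}E_{i-1}(s)-\min\{c_i,(t+1-g_{i-1})_+\},\qquad\text{hence}\quad c_i\le\sum_sE_{i-1}(s).
\]
For $X^\dagger$ these are equalities, and $E_0=E_0^\dagger$.

Assume that $E_{i-1}\le E^\dagger_{i-1}$ and $g_{i-1}\le g^\dagger_{i-1}$. Then $c_i\le c_i^\dagger$, and $E_i(t)\le E_i^\dagger(t)$ for $t<g^\dagger_{i-1}$. Now let $t\ge g^\dagger_{i-1}$. Since $X_{i-1}$ is $g_{i-1}$-regular, $H^p(\cO_{X_i}(t))$ injects into $H^p(\cO_{X_i}(t+1))$ for $p\ge1$. So these groups vanish, by Serre's theorem. The same holds for $X^\dagger$. Thus
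\[
E_i(t)=P_{X_i}(t)-L_i(t)=(g_i-1-t)_+\le(g_i^\dagger-1-t)_+=E_i^\dagger(t),
\]
which completes the induction.
\end{proof}

\section{Gotzmann Coefficients of Unmixed, Reduced and Integral Schemes}

Fix $r\ge1$, $d\ge2$ and $n=r+e$ with $e\ge2$. Let $\cU\supset\cR\supset\cI$ be the classes of non-degenerate subschemes of $\p^n$ of dimension $r$ and degree $d$ that are, respectively, unmixed, reduced and equidimensional, and integral. For $\cR$ we assume $n+1\le d(r+1)$, and for $\cI$ we assume $d\ge e+1$. Otherwise these classes are empty, by Lemma \ref{reduced} and Theorem \ref{Cast}.

\begin{Def}\label{types}
We attach a type to each class. In the formulas for $\phi$, $t\ge1$.
\begin{enumerate}
\item[($\cI$)] $\eps_i=e$ and $\phi(t)=\min\{d,te+1\}$.
\item[($\cR$)] Let $\eps_0=\min\{d-1,\lceil n/(r+1)\rceil\}$, and write $e-\eps_0=r\alpha+\beta$ with $0\le\beta<r$. Then $\eps_i=\eps_0+i\alpha+\min\{i,\beta\}$ and $\phi(t)=\min\{d,t+\eps_0\}$.
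\item[($\cU$)] Let $\kappa=1$ if $d\ge3$ and $\kappa=0$ if $d=2$. Let $u_r=e-\kappa$ and $u_{i-1}=\partial_iu_i$. Then $\eps_i=\kappa+u_i$ and $\phi(t)=\min\{d,t+\eps_0\}$.
\end{enumerate}
In each case $\eps_1\ge2$ and $\eps_r=e$.
\end{Def}

\begin{Lem}\label{models}
Each class contains a model of its type.
\end{Lem}

\begin{proof}
($\cI$) Let $C\subset\p^{e+1}$ be the monomial curve with exponent set $A=\{0\}\cup[d-e,d]$. The $t$-fold sumset is $tA=\bigcup_{j\le t}[j(d-e),jd]$. So $tA\setminus(t-1)A$ consists of the integers in $[t(d-e),td]$ that exceed $(t-1)d$. Hence $\Delta H_C=\phi$, and $T_1=0$ by Theorem \ref{Cast}. The $r$-dimensional cone over $C$ is the required model.

($\cR$) Put $q=\lceil(e-1)/(r+1)\rceil$. If $q\le d-2$, let $F$ be a union of $d-q$ hyperplanes of a $\p^{r+1}$, and put $w=e-1$. Otherwise reset $q=d-1$, let $F$ be an $r$-plane, and put $w=e$. In both cases $w=w_1+\dots+w_q$ with $w_1=\dots=w_{q-1}=r+1$ and $1\le w_q\le r+1$.

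Add $q$ planes of dimension $r$ to $F$, one at a time. The $j^{th}$ is to meet the span of $F$ and the earlier planes in a linear space of dimension $r-w_j$ contained in $F$. The union $X^*$ spans $\p^n$, and its general linear sections have the same shape. At each step the ideals of the new plane and of the previous union add up to the ideal of their linear intersection. So the Hilbert series of $X_i^*$ is that of $F_i$ plus
\[
\sum_{j=1}^q\Big((1-z)^{-i-1}-(1-z)^{-(i+1-w_j)_+}\Big).
\]
It follows that $H_{X_0^*}(t)=\min\{t+1,d-q\}+q=\phi(t)$ for $t\ge1$. It also follows that $T_i$ is concentrated in degree $1$, with value $\#\{j\mid w_j>i\}$. These values are non-increasing in $i$, differ by at most $1$, and have sum $e-\eps_0$. Hence $e_i^*=\eps_i$.

($\cU$) Let $B^{(i)}=k[x_0,\dots,x_i]$. Let $J_i\subset B^{(i)}$ be generated by $\Lex_i(u_i)$, taken in a fixed large degree $b$, so that $J_0=(x_0^b)$. Form the trivial extension
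\[
A^{(i)}=B^{(i)}[y]/(y^{d-1})\ \oplus\ J_i(b-1),
\]
in which the second summand has square zero and is killed by $y$. This ring is standard graded, and torsion-free of rank $d$ over $B^{(i)}$. So it is the coordinate ring of an unmixed scheme $X_i^*$ of degree $d$ with $e_i^*=\eps_i$. Also $H_{X_0^*}=\phi$.

The kernel of the surjection $A^{(i)}/x_iA^{(i)}\to A^{(i-1)}$ is $\big((J_i\cap x_iB^{(i)})/x_iJ_i\big)(b-1)$. Suppose that $x_iv\in J_i$ for a monomial $v$ of degree $\ge b$. The lexicographically largest divisor of $x_iv$ of degree $b$ lies in $J_i$ and divides $v$, so $v\in J_i$. Thus the kernel is concentrated in degree $1$, and $X_r^*$ is a model.
\end{proof}

We next bound the spans of the linear sections of an arbitrary member of $\cR$ or $\cU$.

\begin{Lem}\label{reduced}
Let $X$ be reduced and equidimensional. Then $e_i-e_{i-1}$ is non-increasing in $i$. Moreover $e_1-e_0\le e_0$, with equality only if $e_0=d-1$. If $X\in\cR$, then $e_i\ge\eps_i$ for all $i$.
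\end{Lem}

\begin{proof}
Regard linear spans as vector spaces, and let $s_i=\dim\langle X_i\rangle=e_i+i+1$. Let $W$ be integral of positive dimension and let $H\not\supset W$ be a hyperplane. Then $W\cap H$ spans $\langle W\rangle\cap H$, because $H^0(\cO_W)=k$. Applying this to each component of $X_i$, we get
\[
\langle X_i\cap H\rangle+\langle X_i\cap H'\rangle=\langle X_i\rangle
\]
for $i\ge1$ and general $H,H'$. For $i\ge2$ both summands contain $\langle X_i\cap H\cap H'\rangle$. So $s_i+s_{i-2}\le2s_{i-1}$, which is the first assertion. For $i=1$ we get $s_1\le2s_0$, that is, $e_1-e_0\le e_0$.

Suppose that $s_1=2s_0$. Let $p$ be a general point of a component $W$ of $X_1$, and let $H,H'$ be general hyperplanes through $p$. Each of them is a general hyperplane, so the sum above has dimension at most $2s_0-1$ and is a proper subspace of $\langle X_1\rangle$. It contains $p$ and all the other components, and it contains $W$ unless $W$ is a line. So $W$ is a line that does not lie in the span of $p$ and the other components. Since $p$ is general, $W$ misses the span of the other components. Hence $X_1$ consists of $d$ independent lines, and $e_0=d-1$.

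Now let $X\in\cR$. Either $e_0=d-1$, or $e-e_0\le r(e_0-1)$, that is, $n\le(r+1)e_0$. In both cases $e_0\ge\eps_0$. Suppose that $e_i<\eps_i$ for some $i$. Then $e_j-e_{j-1}<\eps_j-\eps_{j-1}$ for some $j\le i$. The differences of the $e$'s are non-increasing, and those of the $\eps$'s vary by at most $1$. So $e_l-e_{l-1}\le\eps_l-\eps_{l-1}$ for all $l>i$. This gives $e_r<\eps_r=e$, a contradiction.
\end{proof}

In the non-reduced case we need a version of Green's theorem for vectors of forms. Green's theorem is used in this way, to bound the spans of sections, in \cite{GLV,GN}. What we need is the additional $1$ that is gained in rank at least two.

\begin{Lem}\label{vectors}
Let $V\subset(B_b)^N$ have dimension $v$, and let $\lambda\in B_1$ be general. Then $\dim V|_\lambda\ge\partial_rv$. If $V$ contains two vectors that are independent over $B$, then $\dim V|_\lambda\ge1+\partial_r(v-1)$.
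\end{Lem}

\begin{proof}
Write $\partial=\partial_r$. We first show that
\begin{equation}\label{wedge}
\partial u+\partial u'\ge1+\partial(u+u'-1)\ge\partial(u+u')\qquad(u,u'\ge1).
\end{equation}
Take $W=\Lex_r(u)$ in a large degree $a$. Let $W'$ be $\Lex_r(u')$, in the same degree, with $x_0$ and $x_1$ interchanged. The spaces $x_1^aW$ and $x_0^aW'$ meet exactly in $k\,x_0^ax_1^a$. So their sum has dimension $u+u'-1$, and its reduction modulo $\lambda$ has dimension at most $\partial u+\partial u'-1$. Theorem \ref{Green} gives the first inequality, and the second is clear.

For a homogeneous $B$-linear map $\psi\colon B^N\to B$ we have
\[
\dim V|_\lambda\ge\dim\psi(V)|_\lambda+\dim(V\cap\ker\psi)|_\lambda .
\]
Take for $\psi$ a coordinate projection. Then Theorem \ref{Green}, \eqref{wedge} and induction on $N$ give the first assertion.

If $f,f'\in V$ are independent, then some minor $f_if'_j-f_jf'_i$ is non-zero. The map $\psi(z)=f_iz_j-f_jz_i$ kills $f$ but not $f'$. So both $\psi(V)$ and $V\cap\ker\psi$ are non-zero. The first assertion and \eqref{wedge} now give the second.
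\end{proof}

\begin{Lem}\label{unmixed}
Let $X\in\cU$ and $2\le i\le r$. Then $e_{i-1}\ge\partial_ie_i$. If $e_0\ge2$, then $e_{i-1}-1\ge\partial_i(e_i-1)$.
\end{Lem}

\begin{proof}
Let $B=k[x_0,\dots,x_i]$ be a general Noether normalization of $A=S_{X_i}$, and let $K$ be its fraction field. Since $B$ is normal, $A\cap K=B$ in $A\otimes K$. So $A/B$ is torsion-free and embeds in $B(b-1)^N$ for some $b$ and $N$. Let $V\subset(B_b)^N$ be the image of $A_1$. It has dimension $e_i$.

A general fibre of $X_i\to\p^i$ is a general zero-dimensional section. Hence the $K$-span of $A_1$ has dimension $e_0+1$, and that of $V$ has dimension $e_0$.

Let $\lambda\in B_1$ be general. The saturation of $\lambda A$ maps to zero in the free $B/\lambda B$-module $(B/\lambda B)^N$. So $(S_{X_{i-1}})_1$ maps onto $V|_\lambda$, and the kernel contains the $i$-dimensional space $(B/\lambda B)_1$. Thus $e_{i-1}\ge\dim V|_\lambda$, and Lemma \ref{vectors} applies.
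\end{proof}

There remains the case in which $d\ge3$ and $X_0$ is collinear. It does not occur in characteristic zero \cite[Lemma 2.2]{N1}, but it does in positive characteristic \cite{Ha}.

\begin{Lem}\label{collinear}
If $X\in\cU$, $d\ge3$ and $e_0=1$, then $X$ and the model of $\cU$ satisfy hypothesis \textup{(B)} of Theorem \ref{compare}.
\end{Lem}

\begin{proof}
By Lemma \ref{unmixed}, for $i\ge1$,
\begin{equation}\label{weak}
e_i\ge\partial_{i+1}\cdots\partial_re\ge\max\{2,u_i\}.
\end{equation}
Keep the notation $A,B,K$ of the last proof, now for any $i\ge1$. The $K$-span of $A_1$ is $K+Ky$ for some $y\in A_1$. So $1,y,\dots,y^{d-1}$ is a basis of $A\otimes K$. The coefficients of $y$ in the elements of $A_1$ form a space $V\subset K$ of dimension $e_i$. After clearing denominators, $V$ is a space of forms of one degree. Filtering $A_t$ by the degree in $y$ gives
\begin{equation}\label{filter}
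H_{X_i}(t)\ge\sum_{j=0}^{\mu}\dim B_{t-j}V^j,\qquad\mu=\min\{t,d-1\}.
\end{equation}
We shall use the inequality $\dim WW'\ge\dim W+\dim W'-1$ for non-zero spaces of forms, which follows by taking leading monomials.

Let $i=1$ and $t\ge2$, so that $\mu\ge2$. Then $\dim B_{t-j}V^j\ge(t-j+1)+j(e_1-1)$. Therefore
\[
\sigma_1(t)\ge(e_1-1)\tbinom{\mu+1}2\ge e_1+\mu-1\ge u_1+\min\{t,d-2\}-1=\sigma_1^*(t).
\]
The last inequality is strict for $t\ge d-1$, so $c_1>c_1^*$.

Let $i\ge2$ and suppose that $e_i<\eps_i=u_i+1$. Then \eqref{weak} gives $e_i=u_i=\partial_{i+1}\cdots\partial_re$. So the $e^{th}$ monomial in lexicographic order involves a variable after $x_i$. It is therefore preceded by $x_0^{b-1}x_0,\dots,x_0^{b-1}x_i$, and so $u_i\ge i+1$. Hence $\dim V^2\ge2i+1\ge i+2$. By \eqref{filter} and Theorem \ref{Green},
\[
H_{X_i}(2)\ge\dim B_2+\dim B_1\Lex_i(u_i)+i+2\ge\dim A^{(i)}_2=H_{X_i^*}(2).\qedhere
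\]
\end{proof}

\begin{Thm}\label{main}
Let $\mathcal C$ be one of the classes $\cU$, $\cR$, $\cI$, and let $\gamma_0,\dots,\gamma_r$ be computed by \eqref{rec} from its type in Definition \ref{types}. Then
\[
\min_{X\in\mathcal C}C_{r-i}(X)=\gamma_i\qquad(0\le i\le r).
\]
The model $X^*\in\mathcal C$ of Lemma \ref{models} attains all these minima. For $X\in\mathcal C$ and $i\ge1$, we have $C_{r-i}(X)=\gamma_i$ if and only if a general $i$-dimensional linear section of $X$ has the Hilbert function of $X_i^*$.
\end{Thm}

\begin{proof}
By Lemmas \ref{modelrec} and \ref{models}, it suffices to check that each $X\in\mathcal C$ satisfies (A) or (B) of Theorem \ref{compare}. For $\cI$, (A) is Theorem \ref{Cast}. For $\cR$, (A) follows from Lemma \ref{reduced} and \eqref{points}. For $\cU$, (A) follows from Lemma \ref{unmixed} and \eqref{points} if $d=2$ or $e_0\ge2$. Otherwise (B) holds by Lemma \ref{collinear}.
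\end{proof}

\begin{Coro}\label{explicit}
Let $X$ be unmixed of degree $d\ge2$ and not a hypersurface in a linear subspace. Then $C_{r-i}(X)\ge b_i$ for $1\le i\le r$, where the $b_i$ depend only on $d$, are best possible, and satisfy $b_{i+1}\ge\binom{b_i+1}2$. For $d\ge3$,
\[
b_1=d-2,\qquad b_2=(d-1)(d-2),\qquad b_3=\tfrac12d(d-1)^2(d-2).
\]
For $d=2$ the sequence begins $1,1,2,6$. In particular $C_{r-i}(X)=1$ is possible only for $(d,i)=(2,1),(2,2),(3,1)$.
\end{Coro}

\begin{proof}
Replace $\p^n$ by the span of $X$. The recursion \eqref{rec} is monotone in the type. So we may take for $b_i$ the $\gamma_i$ of the class $\cU$ with $e=2$. For $d\ge3$ we find $\delta_0(t)=1$ for $1\le t\le d-2$, and $\delta_1(t)=\min\{t,2d-3-t\}_+$. These give $b_1$ and $b_2$, and then $b_3=\binom{b_2}2+\sum_t(2d-2-t)\delta_1(t)$. The case $d=2$ is a direct computation.
\end{proof}

\begin{Coro}
If $X\in\cI$ and $C_{r-i}(X)=\gamma_i$ for one $i\ge1$, then this holds for all $i$, and $X$ is arithmetically Cohen--Macaulay.
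\end{Coro}

\begin{proof}
The proof of Theorem \ref{compare} gives $c_1=\gamma_1$. So $\Delta H_{X_1}=\phi\le H_{X_0}$, which means that $T_1=0$ and $X_1$ is arithmetically Cohen--Macaulay. If $j\ge2$ and $X_{j-1}$ has this property, then $\lambda_j$ acts surjectively on $\bigoplus_tH^1(\mathcal I_{X_j}(t))$. This module vanishes in negative degrees, so it is zero. Thus $T_j=0$ and $X_j$ is arithmetically Cohen--Macaulay. Hence $H_X=H_{X^*}$.
\end{proof}

When $n\ge2r+1$, Proposition \ref{upper} gives the exact maxima on $\cR$ and $\cI$ as well. They are attained by $d$ general $r$-planes and by an isomorphic projection of a smooth rational normal scroll, respectively.

\begin{Ex}
Consider surfaces of degree $8$ spanning $\p^9$. The bound of \cite{AGS} is $C_1,C_0\ge1$ in the reduced case. The exact minima are as follows.
\[
\begin{array}{c|c|c|c}
&(\eps_0,\eps_1,\eps_2)&\min C_1&\min C_0\\\hline
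\cU&(2,4,7)&8&72\\
\cR&(3,5,7)&13&146\\
\cI&(7,7,7)&21&322
\end{array}
\]
The reduced minimizer is a sextic surface in a $\p^3$ together with two independent planes.
\end{Ex}

\section{Maximal Growth for Points with UPP}

In this section $k$ has characteristic zero. A finite reduced set $Z$ has UPP if $H_Y=\min\{H_Z,|Y|\}$ for every subset $Y$. We write $h_t=\Delta H_Z(t)$. The first lemma is the usual argument of Castelnuovo theory.

\begin{Lem}\label{domain}
Let $Z$ have UPP and let $h_{m+1}>0$. If a product of forms has degree at most $m$ and lies in $I_Z$, then one of the factors lies in $I_Z$.
\end{Lem}

\begin{proof}
Suppose that $ff'\in I_Z$ with $f,f'\notin I_Z$ of degrees $a,a'$ and $a+a'\le m$. By UPP, $f$ vanishes at fewer than $H_Z(a)$ points of $Z$, and $f'$ at fewer than $H_Z(a')$. So, for any $p\in Z$, the set $Z\setminus\{p\}$ is a union of two sets with fewer than $H_Z(a)$ and $H_Z(a')$ points. By UPP again, these sets are separated from $p$ by forms of degrees $a$ and $a'$. Hence $H_Z(m)=|Z|$, contrary to $h_{m+1}>0$.
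\end{proof}

To exclude embedded components we need a result on the degrees of equations. For $\ell=0$ it follows from Gotzmann's regularity theorem. For $\ell>0$ it uses the number $G_\ell$, which is usually much smaller than $G$.

The proof adapts the exact cone decompositions of Dub\'e \cite{Du} to a chosen point, and it begins with the Cayley--Hamilton argument of Vasconcelos \cite{Va}. Nagel \cite{N2} has recently used cone decompositions to bound the vanishing of local cohomology by the same numbers.

\begin{Thm}\label{equations}
Let $V\subset\p^n$ be unmixed of dimension $r$, and let $0\le\ell<r$. Let $J\subset I_V$ be a homogeneous ideal that agrees with $I_V$ in degrees $\le G_\ell(V)$. Then the support of $N=I_V/J$ in $\p^n$ has dimension less than $\ell$.
\end{Thm}

\begin{proof}
The symbols $a_j,C_i,G_i$ refer to $V$. In this proof $B_r\supset B_{r-1}\supset\cdots$ are subrings of $B_{r+1}=R$, and $B_i$ is a polynomial ring in $i+1$ linear forms for $i\le r$. For $i=r,\dots,\ell+1$ we construct $B_i$ and an exact sequence $0\to N\to M_i'\to M_i\to0$ of graded $B_{i+1}$-modules with two properties.
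\begin{enumerate}
\item[(1)] $M_i$ is torsion-free over $B_i$, with Hilbert polynomial $\sum_{j\ge G_{i+1}}\binom{t-j+a_j}{a_j}$. In particular its rank is $C_i$.
\item[(2)] $M_i'$ is finitely generated in degrees $\le G_{i+1}$ over $B_{i+1}$, and in degrees $<G_i$ over $B_i$.
\end{enumerate}

To begin, take $M_r'=R/J$ and $M_r=S_V$, and let $B_r$ be a Noether normalization of $S_V$. Let $d=\deg V=G_r$. The characteristic polynomial over $B_r$ of a linear form $y$ gives an element of $(I_V)_d=J_d$. So $y^d\in J+(B_r)_1R$. The powers $y^d$ span $R_d$, and (2) follows by Nakayama's lemma.

Suppose that stage $i$ has been reached. Let $q\ne0$ be any closed point of $\operatorname{Spec}B_i$ at which $M_i$ is free. Let $E=M_i\otimes k(q)$, and let $E_j$ be the image of $(M_i)_j$ in $E$. The spaces $E_j$ increase and exhaust $E$. By (2), $E_{j+1}=(B_{i+1})_1E_j$ for $j\ge G_{i+1}$. So they grow strictly until they reach $E$, and
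\[
\dim E_{G_{i+1}+a}\ge\min\{C_i,a+1\}\qquad(a\ge0).
\]
We can therefore choose $v_j\in(M_i)_j$, for $G_{i+1}\le j<G_i$, whose images form a basis of $E$. They generate a free $B_i$-submodule $F$ of $M_i$, which we lift to $M_i'$.

Put $M_{i-1}=M_i/F$ and $M'_{i-1}=M_i'/F$. The kernel of $M'_{i-1}\to M_{i-1}$ is still $N$. The module $M_{i-1}$ has the Hilbert polynomial required in (1), and it vanishes at $q$. Since $F$ is free and $M_i$ is torsion-free, the depth lemma shows that $M_{i-1}$ has no associated prime of height $\ge2$. So its associated primes are principal, of the form $(f)$. Let
\[
\Phi=\prod_ff^{\,\operatorname{length}(M_{i-1})_{(f)}} .
\]
Then $\Phi M_{i-1}=0$ and $\Phi(q)\ne0$. The associativity formula for multiplicities gives $\deg\Phi=C_{i-1}$. By (2), $\Phi$ sends the generators of $M'_{i-1}$ to elements of $N$ of degree less than $G_i+C_{i-1}=G_{i-1}\le G_\ell$. Such elements are zero. Hence $\Phi M'_{i-1}=0$, and in particular $\Phi N=0$.

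If $i>\ell+1$, write $B_i=B_{i-1}[x]$ with $\Phi$ monic in $x$. Then $M'_{i-1}$ satisfies (2). Moreover $M_{i-1}$ is torsion-free over $B_{i-1}$, because no prime $(f)$ contains a non-zero element of $B_{i-1}$. This is stage $i-1$.

If $i=\ell+1$, we have shown that $N$ vanishes at every $q\ne0$ at which $M_{\ell+1}$ is free. The non-free locus of a torsion-free module has codimension at least $2$, and $\dim B_{\ell+1}=\ell+2$. So $N$ has Krull dimension at most $\ell$.
\end{proof}

\begin{Thm}\label{UPP}
Let $Z\subset\p^n$ have UPP, and suppose that $h_{m+1}=h_m^{\langle m\rangle}>0$ for some $m\ge1$. Then the ideal $I$ generated by $(I_Z)_{\le m}$ is prime.
\end{Thm}

\begin{proof}
By \cite[Lemma 1.4 and Proposition 1.6]{BGM}, maximal growth implies that $I$ is saturated and $m$-regular. Write $I=I_X$ and $r=\dim X$, and let $Y$ be a general hyperplane section of $X$. Apply Theorem \ref{MG}(a) to $I$ modulo a general linear form. It shows that $\Delta H_X(t)=P_Y(t)$ for $t\ge m$, and that the Gotzmann difference set of $Y$ is read off from the $m$-binomial expansion of $h_m$. Hence $r\ge1$ and
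\begin{equation}\label{G1}
G_1(X)=G(Y)\le m .
\end{equation}

\emph{Step 1: no point of $Z$ is isolated in $X$.} Suppose that $p\in Z$ is isolated. Since $H^1(\mathcal I_X(m-1))=0$, some form of degree $m-1$ vanishes on $Z\setminus\{p\}$ but not at $p$. Multiply it by a linear form that vanishes at $p$ but not on all of $Z$. The product lies in $I_Z$, contrary to Lemma \ref{domain}.

\emph{Step 2: $X_{\rm red}$ is irreducible.} Let $W_1,\dots,W_s$ be its components of positive dimension. By Step 1 they cover $Z$. Those of dimension $\ell$ give isolated points of $X_{r-\ell}$, as many as the sum of their degrees. Each isolated point contributes at least $1$ to $C_0(X_{r-\ell})=C_\ell(X)$, because adding $1$ to \eqref{gotz} appends a zero to the difference set. So $\sum_j\deg W_j\le G_1(X)\le m$.

A variety $W$ is cut out set-theoretically by forms of degree $\deg W$, namely by the cones over it. If no $W_j$ contained $Z$, we could choose $f_j\in I_{W_j}\setminus I_Z$ of degree $\deg W_j$. Their product would contradict Lemma \ref{domain}. So $Z$ lies in one component $V$, and $I_X\subset I_V\subset I_Z$. These three ideals agree in degrees $\le m$. Since $\deg V\le m$, it follows that $X_{\rm red}=V$.

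\emph{Step 3: $X$ is generically reduced.} Write $R=B[y_1,\dots,y_{n-r}]$, where $B$ is a Noether normalization of $S_V$ with fraction field $K$. The minimal polynomial of each $y_j$ over $B$ is a form in $I_V$ of degree at most $\deg V$, so it lies in $I_X$. These polynomials are separable. Hence $S_X\otimes K$ is a quotient of a product of fields, and so it is reduced.

\emph{Step 4: $X=V$.} Otherwise $N=I_V/I_X$ has non-empty support, whose dimension $\ell$ is less than $r$ by Step 3.

Suppose that $\ell\ge1$. The polynomial $P_X-P_V$ has degree $\ell$ and positive leading coefficient. So $C_j(X)=C_j(V)$ for $j>\ell$, and $C_\ell(X)>C_\ell(V)$. By \eqref{G1}, $G_\ell(V)<G_\ell(X)\le m$. This contradicts Theorem \ref{equations}.

Suppose that $\ell=0$. Then $Y$ is also a hyperplane section of $V$. For $t\ge m$ we get $\Delta H_V(t)\ge H_Y(t)=P_Y(t)=\Delta H_X(t)$. So $\dim N_t$ is non-increasing for $t\ge m$. Since $N_m=0$, this is again a contradiction.
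\end{proof}

Let $C_\ell(h_m,m)$ be the number of terms $\binom{j+\ell}j$ in the $m$-binomial expansion of $h_m$.

\begin{Coro}
Let $Z$ be as in Theorem \ref{UPP} and non-degenerate. Let $r-1$ be the largest $\ell$ with $C_\ell(h_m,m)\ne0$, and let $d=C_{r-1}(h_m,m)$. If $r\le n-2$, then $d\ge n-r+1$ and
\[
C_{r-1-i}(h_m,m)\ge\gamma_i\qquad(0\le i\le r-1),
\]
where the $\gamma_i$ are those of the class $\cI$. In particular $m\ge\gamma_0+\dots+\gamma_{r-1}$. For every such $m$ there is a set $Z$ for which all the displayed inequalities are equalities.
\end{Coro}

\begin{proof}
By Theorem \ref{UPP} and its proof, $X\in\cI$ and $C_\ell(h_m,m)=C_{\ell+1}(X)$. Theorem \ref{main} gives the inequalities.

For sharpness, take many general points on the integral model $X^*$. Each subset $Y$ has Hilbert function $\min\{H_{X^*},|Y|\}$, so the points have UPP. For $t=m$ and $t=m+1$ we have $h_t=H_{X^*_{r-1}}(t)=L^*_{r-1}(t)$. This gives maximal growth and the stated equalities.
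\end{proof}

\begin{Ex}
Let $Z\subset\p^5$ be non-degenerate with UPP and maximal growth in degree $m$, and suppose that $r=3$ and $C_2(h_m,m)=5$. Then \cite[Theorem 5.5]{AGS} gives $C_1(h_m,m)\ge1$ and $C_0(h_m,m)\ge1$. The sharp bounds are $C_1(h_m,m)\ge4$, $C_0(h_m,m)\ge18$ and $m\ge27$.
\end{Ex}

\end{document}
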